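\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{disentangling}{Disentangling Step}
\newtheorem*{triangulating}{Triangulating Step}
\newtheorem*{facecrossing}{Face-Crossing Step}
\newtheorem*{closingstep}{Closing Step}
\newcommand{\PP}{\mathbb{P}}

\title{Extending Drawings in the Projective Plane\\ to Arrangements of Pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{arrangement of pseudolines} in the projective plane is a family of non-contractible simple closed curves, any two having exactly one common point. Arroyo, Bensmail and Richter determined which sets of arcs in the Euclidean plane extend to pseudolines. We solve this problem in the whole projective plane. The answer is a condition on single cycles: a contractible cycle needs three vertices at which it can be convex, and a non-contractible cycle needs three vertices at which it can turn in alternate directions. Thus a combinatorial form of M\"obius's theorem on three inflections is the only constraint beyond the Euclidean one. The Euclidean theorem is a special case. We also give a polynomial-time algorithm that returns either the pseudolines or a cycle that rules them out.
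\end{abstract}

\section{Introduction}

A simple closed curve in the real projective plane $\PP$ is either \emph{contractible}, in which case it bounds a unique disk, or \emph{one-sided}. A one-sided curve is a \emph{pseudoline}, and pseudolines form an \emph{arrangement} if any two have exactly one common point, necessarily a crossing. We ask when given arcs in $\PP$, such as the edges of a drawn graph, lie on distinct pseudolines of an arrangement.

In the Euclidean plane the answer is known. Chan \cite{Chan} treated $x$-monotone arcs, and drawings of $K_n$ were treated in \cite{AHPSV,AMRS}. Arroyo, Bensmail and Richter \cite{ABR} then settled the general case: the arcs extend precisely when every cycle they form has three vertices at which its interior angle is not visibly flat or reflex. They also gave a polynomial-time algorithm. A related three-point condition occurs in the work of de Fraysseix and Ossona de Mendez \cite{FO} on contact systems.

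Less is known on other surfaces. Arroyo, Richter and Sunohara \cite{ARS} characterized the drawings of $K_n$ in the sphere that have a suitable extension to pseudocircles, and conjectured an obstruction theorem for general graphs. Some neighbouring extension problems are NP-hard, such as inserting one edge into a simple drawing \cite{AKPSVW}, even in a monotone version on the cylinder \cite{KS}. Drawings in $\PP$, including geodesic ones, arise in the study of crossing numbers \cite{AMRSS}. Although $\PP$ is the classical home of pseudolines \cite{Levi}, we know of no earlier characterization or algorithm there. The Euclidean theorem cannot simply be applied in an affine chart. No line at infinity is given, there may be none that avoids the arcs, and each extension must return to the arc from which it started.

To state our result we adapt the language of \cite{ABR}. All curves are piecewise linear and all families are finite. A \emph{string} is a simple arc in $\PP$. A set $\Sigma$ of strings is in \emph{general position} if two strings have finitely many common points and cross at each one that is interior to both. Many strings may pass through or end at the same point. Taking the ends and common points as vertices turns $\bigcup\Sigma$ into an embedded graph $G(\Sigma)$. We call $\Sigma$ \emph{extendible} if its strings lie on distinct pseudolines of an arrangement.

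A cycle $C$ of $G(\Sigma)$ has two local sides at each vertex $v$. We say that $v$ is a \emph{rainbow} on one of these sides if the edges at $v$ on that side, including the two edges of $C$, all belong to different strings. Otherwise $v$ is \emph{reflecting} on that side. If the strings were straight, a reflecting side would have angle at least $\pi$.

\begin{theorem}\label{main}
A set $\Sigma$ of strings in general position in $\PP$ is extendible if and only if every cycle $C$ of $G(\Sigma)$ has three distinct vertices $u_1,u_2,u_3$ such that:
\begin{itemize}
\item[(a)] if $C$ is contractible, then each $u_i$ is a rainbow on the side of the disk bounded by $C$;
\item[(b)] if $C$ is one-sided, then, along the subpath of $C$ from $u_1$ through $u_2$ to $u_3$, the vertices $u_1$ and $u_3$ are rainbows on one side and $u_2$ is a rainbow on the other.
\end{itemize}
\end{theorem}

When $\Sigma$ lies in a disk, only (a) applies, and we recover the main theorem of \cite{ABR}, which our proof does not use. Condition (b) is a counterpart of M\"obius's theorem \cite{Mobius} that a smooth one-sided simple curve has at least three inflections; see \cite{OT,GC} for polygonal versions. It cannot be omitted. Take $k\ge3$ strings, each crossing just its two neighbours in a cyclic chain that follows a one-sided curve. No two meet twice and there is no contractible cycle. Still, if a walk once around the chain turns left at all $k$ crossings, then the strings are not extendible.

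\begin{theorem}\label{algo}
There is a polynomial-time algorithm that, given a set $\Sigma$ of strings in general position in $\PP$, finds either an arrangement of pseudolines extending $\Sigma$ or a cycle violating the condition of Theorem \ref{main}.
\end{theorem}

From \cite{ABR} we take the plan of prolonging strings one face at a time, the Disentangling Step, and the idea of showing that two cycles cannot block complementary choices at a vertex. There, the last point is proved with the outer cycle of the union of the two cycles, and the construction ends in the outer face. Neither exists in $\PP$. We replace them by a topological lemma on pairs of closed curves and by a parity argument.

Section \ref{sec:main} proves Theorem \ref{main}, assuming two lemmas that are established in Section \ref{sec:lemmas}. The algorithm is in Section \ref{sec:algo}. Section \ref{sec:end} derives the Euclidean theorem and poses two questions.

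\section{Proof of Theorem \ref{main}}\label{sec:main}

We use two standard facts about $\PP$. Two transversal simple closed curves cross an odd number of times exactly when both are one-sided. In a \emph{theta graph} (three internally disjoint arcs with the same ends), either all three cycles are contractible and the faces are two disks and a M\"obius band, or exactly one cycle is contractible and it bounds a face.

A \emph{corner} at a vertex is the gap between two consecutive edges. An \emph{angle} is a nonempty proper set of consecutive corners. After fixing a local orientation, we write $[e,f]$ for the angle from the edge $e$ to the edge $f$. The two sides of a path at an internal vertex are complementary angles. An angle is reflecting exactly when it contains a side of some string. A path \emph{bends} at a vertex if it changes strings there, and is \emph{straight} if it never bends. Since strings do not touch tangentially, a path is reflecting on both sides of a vertex exactly when it does not bend there.

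An \emph{obstruction} is a cycle $C$ of one of the following types.
\begin{itemize}
\item[(I)] $C$ is contractible and has at most two rainbows on the side of its disk.
\item[(II)] $C$ is one-sided and has a vertex $x$, called \emph{free}, such that all other vertices are reflecting on the same side of the open arc $C\setminus\{x\}$.
\end{itemize}
The side mentioned in (I) or (II) is the \emph{shaded} side. We call $\Sigma$ \emph{sound} if no two strings meet twice and there is no obstruction. In this case $G(\Sigma)$ is a simple graph and every cycle bends at least three times.

\begin{observation}\label{reform}
The condition of Theorem \ref{main} holds if and only if $\Sigma$ is sound.
\end{observation}
\begin{proof}
Two strings meeting twice contain a cycle with only two bends, which violates the condition. So suppose that no two strings meet twice. For contractible cycles there is nothing to prove.

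Cut $\PP$ along a one-sided cycle $C$ of length $n$, and regard the result as a regular $2n$-gon. The two sides of a vertex of $C$ become opposite vertices of the polygon. Let $R$ be the set of those that are rainbows. Then (b) says that the centre is interior to a triangle with vertices in $R$, whereas (II) says that $R$ lies in a closed half-plane through the centre. These exclude each other.

Suppose that (II) fails. If $R$ has no opposite pair, Carath\'eodory's theorem gives the triangle. Otherwise let $\pm a\in R$. As $C$ has three bends, $R$ meets three diameters. Hence there are $p,q\in R$ strictly on different sides of the diameter through $a$, with $p\ne-q$. They form the required triangle with $a$ or with $-a$.
\end{proof}

\subsection{Extendible sets of strings have no obstructions}

We prove necessity by assigning sizes to corners, in a form that will also serve the algorithm. Linear conditions on angle sums are a familiar tool in graph drawing; see \cite{MP}. Ours describe a flat M\"obius band with a chosen vertex at infinity.

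Let $H$ be a graph in $\PP$ that contains a subdivision of $G(\Sigma)$ and whose faces are disks. Let $x$ be a vertex of $G(\Sigma)$. Consider nonnegative weights on the corners of $H$ such that:
\begin{itemize}
\item[(W1)] the total weight at $x$ is $0$, and the total at every other vertex is $2$;
\item[(W2)] every face with $k$ corners has total weight $k-2$;
\item[(W3)] each side of a string at an internal vertex other than $x$ has weight $1$;
\item[(W4)] a corner that is not at $x$, and is bounded by an edge of a string containing $x$, has weight at least $1/2$.
\end{itemize}
Lift $H$ and the weights to the sphere, and call the two lifts of $x$ the \emph{poles}. The \emph{turn} of a directed path or cycle $Q$ at an internal vertex is $1$ minus the weight of its left side. Let $t(Q)$ be the sum of the turns. For a cycle $C$, summing (W2) over the faces on its left and using Euler's formula gives the Gauss--Bonnet identity
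\begin{equation}\label{gb}
t(C)=2-2p,
\end{equation}
where $p$ is the number of poles in the open disk on the left of $C$. The weights form an \emph{$x$-weighting} if, in addition,
\begin{itemize}
\item[(W5)] $t(R)=0$ for some path $R$ joining the poles.
\end{itemize}

\begin{lemma}\label{invariance}
Under (W1) and (W2), all paths from one given pole to the other have the same total turn.
\end{lemma}
\begin{proof}
Let $R$ and $R^*$ be two such paths. Let $Q$ be the subpath of $R^*$ from the vertex $y$ where it first leaves $R$ to its next vertex $z$ on $R$. Replacing $R[y,z]$ by $Q$ gives a path $R'$ that has a longer initial segment in common with $R^*$. So it suffices to show that $t(R')=t(R)$.

Let $C$ follow $Q$ and then $R[y,z]$ backwards. A vertex of $C$ other than $y,z$ contributes its turn in $C$ to $t(R')-t(R)$. By (W1), the contribution of $y$ is its turn in $C$ plus $1$ if the part of $R$ before $y$ is on the left of $C$. It is that turn minus $1$ if this part is on the right, or if $y$ is a pole. The same holds for $z$ and the part after $z$. Thus $t(R')-t(R)=t(C)-2+2p=0$.
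\end{proof}

\begin{lemma}\label{weights}
If $\Sigma$ is extendible and $x$ is a vertex of $G(\Sigma)$, then some $H$ as above has an $x$-weighting. If the faces of $G(\Sigma)$ are disks bounded by cycles, we may take $H=G(\Sigma)$.
\end{lemma}
\begin{proof}
Levi's lemma \cite{Levi} states that an arrangement in $\PP$ can be enlarged by a pseudoline through any two points not already on a common pseudoline. Call a pseudoline \emph{radial} if it contains $x$. Enlarge an arrangement extending $\Sigma$ so that it has at least two radial pseudolines and a non-radial one. Then add radial pseudolines until every crossing and every vertex of $G(\Sigma)$ is on one. Let $H$ be the graph of this arrangement, with the vertices of $G(\Sigma)$ included among its vertices. Give each corner not at $x$ weight $1/2$ for each radial edge bounding it.

The radial pseudolines cut $\PP$ into lunes, and the other pseudolines do not meet inside a lune. Ignoring vertices of degree two, each face is therefore a quadrilateral with two opposite radial sides, a triangle with one radial side, or a triangle with two radial sides meeting at $x$. This gives (W2). Conditions (W1), (W3) and (W4) are immediate, and a radial pseudoline gives (W5).

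For the last assertion, give each corner of $G(\Sigma)$ the total weight of the corners of $H$ that it contains. Then (W2) follows from \eqref{gb} and (W3), while (W5) follows from Lemma \ref{invariance} and (W3).
\end{proof}

\begin{lemma}\label{necessity}
Suppose that no two strings of $\Sigma$ meet twice and that, for each vertex $x$ of $G(\Sigma)$, some $H$ has an $x$-weighting. Then $\Sigma$ is sound. In particular, every extendible set is sound.
\end{lemma}
\begin{proof}
Let $C$ be an obstruction. In type (I), choose $x\in V(C)$ so that at most one other vertex is a rainbow on the shaded side. In type (II), let $x$ be the free vertex. Lift $C\setminus\{x\}$ and direct it with the shaded side on the left. In an $x$-weighting its turns sum to $1$ in type (I), by \eqref{gb}, and to $0$ in type (II), by Lemma \ref{invariance}. A reflecting vertex contributes at most $0$ and a rainbow at most $1$. So, away from $x$, every reflecting shaded angle has weight exactly $1$, and a rainbow shaded angle has weight $0$.

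Follow $C$ from $x$ along a string $\sigma$ to the first bend $u$; note that $u\ne x$. Let $A$ be the shaded angle at $u$, and let $c$ be its corner next to the edge by which we arrived. By (W4), $c$ has positive weight, so $A$ is reflecting. Thus $A$ contains a side $M$ of a string, and $A\ne M$ because $C$ bends. All corners of $A\setminus M$ have weight $0$, so $c\in M$, and $M$ is a side of $\sigma$. But then the corner of $A$ following $M$ has positive weight by (W4), a contradiction.

The final assertion now follows from Lemma \ref{weights}.
\end{proof}

\subsection{Extending sound sets of strings}

During the construction we record decisions that certain angles will be at least $\pi$. A \emph{marking} of $\Sigma$ is a set of angles, called \emph{marks}, with two properties. Both sides of each string at each of its internal vertices are marks. Any two marks at a vertex share a corner, unless they are the two sides of a string.

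Relative to a marking, an angle is \emph{reflecting} if it contains a mark and is a \emph{rainbow} otherwise. Obstructions and soundness are defined as before. The sides of the strings form the smallest marking, which gives back the original notions. When edges are added or subdivided, each mark keeps its two bounding edges. A marking is \emph{complete} if, of any two complementary angles, at least one is reflecting.

\begin{lemma}\label{key}
Every sound marking is contained in a complete sound marking.
\end{lemma}

Our second tool allows an obstruction to run alongside itself. Thicken $G(\Sigma)$ to a surface $N$ made of a disk for each vertex and a band for each edge. A \emph{tracing} is a simple closed curve in $N$ that uses at least one band and, whenever it enters a band, traverses it from end to end. Its arcs in the vertex disks are its \emph{passages}. Each side of a passage cuts off a set of corners, possibly none or all of them. The side is reflecting if this set contains a mark, and is a rainbow otherwise. A tracing is \emph{bad} if either
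\begin{itemize}
\item[(I)] it bounds a disk not contained in $N$, and at most two passages are rainbows on the side of this disk; or
\item[(II)] it is one-sided and, after one \emph{free} passage is deleted, all other passages are reflecting on the same side of the remaining arc.
\end{itemize}
Again the side in question is called shaded.

\begin{lemma}\label{tracing}
A sound marking has no bad tracing.
\end{lemma}

Both lemmas are proved in Section \ref{sec:lemmas}.

A complete marking tells each string where to go. Let $a$ be an end of $\sigma$, and let $e_0,\dots,e_{d-1},e_d=e_0$ be the rotation at $a$, with $e_0\subseteq\sigma$. For $0<j<d$, exactly one of $[e_0,e_j]$ and $[e_j,e_0]$ is reflecting. Hence there is a unique $i\in\{0,\dots,d-1\}$ such that $[e_j,e_0]$ is reflecting for $0<j\le i$ and $[e_0,e_j]$ is reflecting for $i<j<d$. We say that $\sigma$ \emph{points} into the corner between $e_i$ and $e_{i+1}$.

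\begin{observation}\label{point}
Given a complete marking, prolong $\sigma$ by an edge $s$ in the corner into which it points at $a$. The new sides $[e_0,s]$ and $[s,e_0]$ meet every old mark at $a$. After they are added as marks, no angle between old edges has changed from rainbow to reflecting.
\end{observation}
\begin{proof}
An old mark disjoint from $[e_0,s]$ would force $i<d-1$ and would lie in the rainbow $[e_{i+1},e_0]$. An angle between old edges that contains $[e_0,s]$ likewise forces $i<d-1$, and it contains the reflecting angle $[e_0,e_{i+1}]$. The other side is symmetric.
\end{proof}

In particular, the prolonged string crosses every string passing through $a$, so general position is preserved.

Now let $\Sigma$ be sound. We extend it in four steps.

\begin{disentangling}
The strings can be prolonged so that all ends have degree one and the set remains sound.
\end{disentangling}
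\begin{proof}
For each end of larger degree in turn, complete the marking and add a short edge as in Observation \ref{point}. The new edge is on no cycle, so no obstruction appears. Finally return to the smallest marking.
\end{proof}

\begin{triangulating}
Suppose that no two strings of $\Sigma$ meet twice. Then $G(\Sigma)$ is a subgraph of a simplicial triangulation $T$ of $\PP$ with the following property. If $\Sigma^+$ is obtained by adding each new edge of $T$ as a string, then no two strings of $\Sigma^+$ meet twice, and $\Sigma^+$ is sound if and only if $\Sigma$ is.
\end{triangulating}
\begin{proof}
On each side of each edge $uu'$ put a new vertex, an \emph{apex}, adjacent to $u$ and $u'$. In each old corner at each vertex $u$ put a new vertex adjacent to $u$ and to the two neighbouring apexes. The resulting triangles form a collar around $G(\Sigma)$, bounded by disjoint cycles of new vertices. Triangulate the rest of $\PP$ using further vertices, without any further edge between two vertices already present. Each new edge has at most one old end, so no two strings meet twice. An obstruction for $\Sigma$ remains one for $\Sigma^+$.

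Conversely, let $C$ be an obstruction for $\Sigma^+$. New vertices carry no marks, so $C$ has at most two of them. If $C$ has just one old vertex, it is a face of the collar. Otherwise each run of new vertices on $C$ consists of an apex of some edge $uu'$ and possibly one neighbouring corner vertex, and it joins $u$ to $u'$. If $C$ has at most two old vertices, it therefore bounds a disk in the collar whose angles contain no marks. This is impossible, as $C$ has at least three vertices.

So $C$ has at least three old vertices. Replacing each detour by its edge $uu'$ gives an isotopic cycle $C'$ of $G(\Sigma)$. At an old vertex, every mark in a side of $C$ lies in the corresponding side of $C'$. Hence $C'$ is an obstruction. (If the free vertex was new, use an end of its detour instead.)
\end{proof}

Apply this step after the Disentangling Step. Call the strings of $\Sigma$ \emph{original} and the others \emph{auxiliary}. Only original strings will be prolonged. Take a complete sound marking of $\Sigma^+$. All three corners of a triangular face are rainbows, so:
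\begin{itemize}
\item[(C1)] each face is a disk, is bounded by a cycle, and lies in a face of $T$;
\item[(C2)] the complement of each corner is reflecting;
\item[(C3)] no two original strings have a common end.
\end{itemize}
We shall maintain a sound marking with these three properties. They make the faces behave like convex polygons.

\begin{observation}\label{convex}
Let a string $\tau$ contain two vertices of the boundary $\partial F$ of a face $F$, and suppose that the part of $\tau$ between them is not contained in $\partial F$. Then $\tau$ is original, it meets $\partial F$ exactly in its two ends, and joining these ends through $F$ gives a one-sided curve.
\end{observation}
\begin{proof}
Take a subpath $Q$ of $\tau$ that meets $\partial F$ exactly in its ends $y,z$. If all cycles of the theta graph $Q\cup\partial F$ are contractible, then $Q$ and a $yz$-path of $\partial F$ bound a disk disjoint from $F$. By (C2), only $y$ and $z$ can be rainbows on the side of this disk, contradicting soundness. So both cycles through $Q$ are one-sided.

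Suppose that $y$ is internal to $\tau$. The edge of $Q$ at $y$ splits the complement of the corner of $F$ into two angles, one of which contains a side of $\tau$. Let $R$ be the $yz$-path of $\partial F$ bounding that angle. Then $Q\cup R$ is an obstruction of type (II), with $z$ free and with $R$ shaded away from $F$. Hence $y$, and likewise $z$, is an end of $\tau$.

Finally, an auxiliary string with both ends on $\partial F$ is a side of the triangle of $T$ containing $F$. Closing it through $F$ would give a contractible curve.
\end{proof}

\begin{facecrossing}
Suppose that the marking is complete, that an original string $\sigma$ with ends $a,b$ points at $a$ into a face $F$, and that $b\notin\partial F$. Then $\sigma$ can be prolonged through $F$ to an interior point of an edge of $\partial F$, preserving soundness and (C1)--(C3).
\end{facecrossing}
\begin{proof}
Let $R_1,R_2$ be the maximal straight subpaths of $\partial F$ starting at $a$. They meet only in $a$, since $\partial F$ bends at least three times. By Observation \ref{convex} and (C3), no vertex of $\partial F$ outside $R_1\cup R_2$ lies on a string with $a$. Join $a$ to these vertices, one at a time, by non-crossing temporary strings in $F$. No two strings meet twice, and (C1) and (C2) persist.

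We check that adding such a string $e=ay$ creates no obstruction. A new obstruction $C$ must use $e$. Let $F_0$ be the face on the shaded side of $e$, with boundary $e\cup R$. The corners of $F_0$ at $a$ and $y$ contain no mark. The path $R$ bends, because no earlier string contains both $a$ and $y$, and by (C2) the corner of $F_0$ at a bend is a rainbow. Thus $C\ne\partial F_0$.

Slide $e$ across $F_0$ until it runs alongside $R$. This turns $C$ into a tracing in the graph without $e$. The passages at internal vertices of $R$ are reflecting on the shaded side, by (C2). At $a$ and $y$ the shaded side loses only part of an old corner, and so loses no mark. In type (I) the disk still contains a face, as $C\ne\partial F_0$. The tracing is bad, contrary to Lemma \ref{tracing}.

When all temporary strings are present, complete the marking again. The earlier marks force $\sigma$ to point into a face within $F$. This face is bounded by an edge $qr$ of $\partial F$ and by straight paths $aq$ and $ar$. Prolong $\sigma$ through it by an edge $s$ to an interior point $m$ of $qr$. Add as marks the sides of $\sigma$ at $a$ and the sides at $m$ of the string $\rho$ containing $qr$.

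Suppose that the resulting marked graph has an obstruction $C$. By Observation \ref{point}, $C$ uses $s$. We may assume that $s$ is shaded towards $r$. We slide $s$ the other way, across the face $amq$, to obtain a tracing in the graph without $s$.
\begin{itemize}
\item If $C$ contains $a,m,r$, replace this part by $aq$ followed by $qr$. The shaded side of $s$ at $m$ was a rainbow. So $m$ was one of the two permitted rainbows, or was free. The new passage at $q$ takes over this role.
\item If $C$ contains $a,m,q$, replace this part by $aq$. If $m$ was free, make the passage at $q$ free. Otherwise the shaded side at $q$ only grows, unless $q$ is free already.
\end{itemize}
Passages at internal vertices of $aq$ are straight. Suppose that $a$ was reflecting on the shaded side. An old mark witnessing this is retained, since that side grows. If the witness was a new side of $\sigma$, then the enlarged side contains an angle between old edges that contains this witness. That angle was already reflecting, by Observation \ref{point}. In type (I) the disk grows. We have again found a bad tracing, a contradiction.

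If $\rho$ were equal to $\sigma$, or met $\sigma$ before the prolongation, there would now be a cycle through $s$ that is straight except at $m$ and at most one other vertex. One side of this cycle at $m$ contains a side of $\rho$, so the cycle would be an obstruction, whether contractible or one-sided. Thus $\sigma$ remains simple and no two strings meet twice.

Delete the temporary strings and the marks added by the second completion. Soundness is preserved. The net effect is to subdivide one edge and split one face, and (C1)--(C3) still hold.
\end{proof}

Fix one end of each original string, and alternately complete the marking and apply the Face-Crossing Step at one of these ends. Each application creates a new intersecting pair among a fixed number of strings. So the process stops, and the following step applies.

\begin{closingstep}
Suppose that each original string $\sigma$ points, at one end, into a face $F_\sigma$ whose boundary contains its other end. Then the original strings are extendible.
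\end{closingstep}
\begin{proof}
By (C2), a string never points into a corner bounded by its own last edge. Thus $\sigma\not\subseteq\partial F_\sigma$, and Observation \ref{convex} applies. Regard each face as a round disk, and join the ends of $\sigma$ by a straight chord of $F_\sigma$. This gives a pseudoline $\ell_\sigma$.

Consider two original strings $\sigma,\tau$. If $F_\sigma\ne F_\tau$, then $\ell_\sigma$ and $\ell_\tau$ have at most one common point. Being one-sided, they have exactly one. If $F_\sigma=F_\tau$, then both strings meet the boundary of this face only in their ends, which are distinct by (C3). Hence the strings have at most one common point, the chords have at most one, and all these points are crossings. Their total number is odd, so it is one.
\end{proof}

Thus every sound set is extendible. With Observation \ref{reform} and Lemma \ref{necessity}, this proves Theorem \ref{main}.\qed

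\section{Proof of Lemmas \ref{key} and \ref{tracing}}\label{sec:lemmas}

We begin with Lemma \ref{tracing}, which is needed for Lemma \ref{key}.

\begin{proof}[Proof of Lemma \ref{tracing}]
Let $\gamma$ be a bad tracing with as few passages as possible. A tracing that merely goes along one band and back is not bad, and a bad tracing following a cycle gives an obstruction. So some vertex disk contains at least two passages. Consider any arc $\beta$ in a vertex disk that joins two different passages and is otherwise disjoint from $\gamma$. The other two cycles $\gamma',\gamma''$ of the theta graph $\gamma\cup\beta$ are tracings with fewer passages, so neither is bad. Each has one new passage and inherits the rest.

Note that if a tracing bounds a disk contained in $N$, then at least two passages cut off no corner on the side of the disk. Indeed, the ends of the bands cut the disk into a tree of pieces, and each leaf gives such a passage. These passages are rainbows.

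\medskip\noindent\textbf{Case 1.} \emph{$\gamma$ has type (II).}

We may assume that $\gamma'$ is one-sided and that $\gamma''$ bounds a face of the theta graph. If $\gamma'$ does not inherit the free passage, it is bad, with its new passage free. So it does, and then $\beta$ meets $\gamma$ from the shaded side at both ends or from the unshaded side at both ends. In the first case, $\gamma''$ has at most one rainbow on the side of its disk, and is bad by the note above. In the second, the shaded side of the new passage of $\gamma'$ contains those of both old passages, and $\gamma'$ is bad.

\medskip\noindent\textbf{Case 2.} \emph{$\gamma$ has type (I), with disk $D$.}

If $\beta\subseteq D$, then $D$ splits into two disks with at most four rainbows in total. Each has at least two rainbows, and one that is not contained in $N$ has at least three. This is impossible. If $\beta$ is outside $D$ and $\gamma',\gamma''$ are contractible, one of them bounds a disk containing $D$. The inner side of its new passage contains those of both old passages, so it is bad.

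Thus $\gamma'$ and $\gamma''$ are one-sided for every choice of $\beta$. In particular no passage returns to the band it came from: for an innermost such passage, we could take $\beta$ across the other end of the band. Moreover, both passages joined by $\beta$ are reflecting on the shaded side. Otherwise one of $\gamma',\gamma''$ would inherit no rainbow and would be bad of type (II).

The shaded sides of these two passages are disjoint, so they are the two sides of a string $\tau$. The passages run next to each other into a band of $\tau$. Slide $\beta$ through this band and repeat the argument at the next vertex. We find that $\tau$ continues through that vertex too, and so on indefinitely. But $\tau$ has an end.
\end{proof}

For Lemma \ref{key} we first solve a problem about two curves. A \emph{shaded curve} is either a contractible simple closed curve, shaded on the side of its disk and carrying two points called \emph{tips}, or a one-sided simple closed curve with one point called its \emph{switch}, shaded on one side of the complementary arc. Tips and switches are \emph{special points}.

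A \emph{diagram} consists of two shaded curves $K_1,K_2$ with finitely many common points, none of them special. All common points are crossings except one, $v$, where the curves touch and each lies on the shaded side of the other.

At a crossing, exactly one of the four quadrants is on the unshaded side of both curves. A point of a cycle $Z\subseteq K_1\cup K_2$ is \emph{regular} if it is neither $v$ nor special, and either $Z$ stays on one curve there or $Z$ uses the two arcs bounding that quadrant. The shading stays on the same side of $Z$ at a regular point. We call $Z$ \emph{forbidden} if either
\begin{itemize}
\item[(I)] $Z$ bounds a disk, is everywhere shaded towards it, and has at most two irregular points; or
\item[(II)] $Z$ is one-sided and has at most one irregular point.
\end{itemize}

\begin{lemma}\label{diagram}
Every diagram has a forbidden cycle.
\end{lemma}
\begin{proof}
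Take a counterexample with as few crossings as possible. To define its edges and faces, pull the curves slightly apart at $v$, and think of $v$ as a short link between them. The curves must cross. Otherwise one of them, say $K_1$, is contractible and has $K_2$ inside its disk, and then $K_1$ is not on the shaded side of $K_2$.

The \emph{edges} are the arcs between consecutive crossings. A \emph{bigon} is a face that is a disk with two sides. Let $\Omega$ be the face containing the link, let $\varepsilon_i$ be the edge of $K_i$ met by the link, and let $F_i$ be the face across $\varepsilon_i$ from $\Omega$. If both curves are contractible, a \emph{tip bigon} is a bigon that lies inside both disks and has exactly one tip on each side.

\begin{claim}\label{bigons}
Every bigon other than $\Omega,F_1,F_2$ is a tip bigon.
\end{claim}
\begin{proof}
Let $B$ be such a bigon, with crossings $y,z$. Inside a small disk $U$ around $B$, pull the two arcs apart, removing $y$ and $z$ and carrying the special points along. A new arc is shaded towards the strip between the new arcs exactly where the old one was shaded away from $B$. By minimality the new diagram has a forbidden cycle $Z$. It uses both new arcs, since otherwise it gives a forbidden cycle of the old diagram.

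Outside $U$, the cycle $Z$ has two arcs. Either each of them runs from near $y$ to near $z$, or they close up in the old diagram to two cycles $Z_y$ and $Z_z$, through $y$ and $z$ respectively. In the latter case we say that $Z$ \emph{splits}.

Suppose that $Z$ has type (II). Adding an arc across the strip gives a theta graph with one contractible cycle, which bounds a face. So $Z$ splits, say with $Z_y$ one-sided and $Z_z$ contractible. As $Z_y$ is not forbidden, it contains the irregular point of $Z$, outside $U$. The rest of $Z$ is regular. Hence either both new arcs are shaded towards the strip, and $Z_z$ is forbidden, or both are shaded away from it, and $\partial B$ is forbidden.

So $Z$ has type (I), with disk $D$. If the strip lies in $D$, then $Z$ splits into two cycles shaded towards their disks, with at most four irregular points in total. One of them is forbidden. Thus the strip is outside $D$, and $\partial B$ is shaded towards $B$. Since $\partial B$ is not forbidden, it has a special point. Therefore $Z$ has at most one irregular point outside $U$.

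If $Z$ splits, then $D\cup U$ is an annulus, and one of its boundary curves bounds a disk containing it. The corresponding cycle $Z_y$ or $Z_z$ is forbidden. Hence $Z$ does not split, and $D\cup U$ is a M\"obius band. One of the two outer arcs has no irregular point. With either side of $B$ it forms a one-sided cycle that stays on one curve at one of $y,z$. Neither cycle is forbidden, so each side of $B$ has a special point. Both points lie on $Z$, so they are tips and there are no others on $\partial B$.
\end{proof}

We shall twice use the following count. Suppose that $2k$ points on a circle are paired in two ways: by $k$ parallel chords, and by taking opposite points in the cyclic order. These pairings are the commuting involutions $j\mapsto1-j$ and $j\mapsto j+k$ of $\mathbb{Z}/2k\mathbb{Z}$. Consequently,
\begin{equation}\label{count}
\text{if the two pairings connect all $2k$ points, then $k\le2$.}
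\end{equation}
In both cases below, $\Omega$ is a disk, which the link cuts into two \emph{wedges}. A wedge with only one crossing has a special point on its boundary, as otherwise that boundary is forbidden.

\medskip\noindent\textbf{Case 1.} \emph{One of the curves, say $K_1$, is one-sided.}

Cut $\PP$ along $K_1$. The $k$ edges of $K_2$ become disjoint chords of a disk. The $k+1$ faces form a tree whose leaves are the bigons, and by Claim \ref{bigons} these are among $\Omega,F_1,F_2$. If the adjacent faces $\Omega$ and $F_2$ are both leaves, they are the only faces. So there are just two leaves in any event, and the chords are parallel. Regluing identifies opposite points, so $k\le2$ by \eqref{count}.

Let $k=1$. Then $K_2$ is one-sided, and the wedges occupy opposite quadrants at the only crossing. Each wedge has one of the two switches. Take from each wedge the side without a switch. These two arcs lie on different curves and form a one-sided cycle, since it differs from $K_1$ by the boundary of a wedge. Each arc is shaded towards its own wedge, so the cycle is regular at the crossing. Its only irregular point is $v$, and it is forbidden.

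Let $k=2$, with crossings $y,z$. Then $K_2$ is contractible, $\varepsilon_1$ is the edge of $K_1$ inside its disk, and $\Omega$ is bounded by $\varepsilon_1$ and $\varepsilon_2$. Let $\lambda$ and $\mu$ be the other edges of $K_1$ and $K_2$, respectively. Together with any $yz$-path in the disk, $\lambda$ forms a one-sided cycle. At either crossing, the turn from $\lambda$ to $\mu$ is regular if $\varepsilon_1$ is shaded towards $\Omega$ there; otherwise the turn from $\lambda$ to $\varepsilon_2$ is regular.

If the switch is on $\lambda$, the wedges require both tips to be on $\varepsilon_2$, and $\lambda\cup\mu$ is forbidden. So we may assume that the switch is on $\varepsilon_1$ between $v$ and $y$. The other wedge requires a tip on $\varepsilon_2$ between $v$ and $z$. The cycle $\lambda\cup\mu$ is regular at $z$ and is not forbidden, so the second tip is on $\mu$. Now follow $\varepsilon_1$ from $v$ to $z$, then $\lambda$ to $y$, and then $\varepsilon_2$ to $v$. This cycle is irregular only at $v$, and it is forbidden.

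\medskip\noindent\textbf{Case 2.} \emph{Both curves are contractible, with disks $D_1,D_2$.}

Here $\Omega\subseteq D_1\cap D_2$, $F_2\subseteq D_1\setminus D_2$ and $F_1\subseteq D_2\setminus D_1$. The edges of $K_2$ inside $D_1$ cut it into a tree of faces whose leaves are bigons. By Claim \ref{bigons}, every leaf other than $\Omega$ and $F_2$ is a tip bigon.

We assign tips to the wedges. A wedge has an odd number $2j+1$ of crossings. If $j=0$, assign to it a tip on its boundary. If $j\ge1$, it has $j$ edges of $K_2$ other than $\varepsilon_2$. Beyond each of them in the tree there is a tip bigon; assign to the wedge the $2j$ tips of these bigons. Different faces inside $D_1\cap D_2$ share no edge, so no tip is assigned twice.

Suppose that $F_1$ and $F_2$ are both bigons. The closure of $\Omega\cup F_1\cup F_2$ is then a disk whose boundary is shaded inwards. This boundary contains no assigned tip and is regular at the ends of $\varepsilon_1$ and $\varepsilon_2$. So a wedge with $j=0$ contributes no irregular crossing, and one with $j\ge1$ contributes $2j-1$. In each case this is one less than the number of tips assigned to the wedge. There are four tips, so the boundary has at most two irregular points and is forbidden.

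By symmetry we may therefore assume that $F_2$ is not a bigon. Beyond it in the tree lies a tip bigon $B$ whose tips are unassigned. Only two tips remain. Hence both wedges have $j=0$, and $\Omega$ is a bigon with one tip of each curve, in different wedges. The face $F_1$ is not a bigon, since otherwise $\Omega$ and $F_1$ would fill $D_2$, leaving no room for $B$. Thus $\Omega$ and $B$ are the only bigons.

Euler's formula gives $\sum_F(4\chi(F)-|F|)=4$, where $|F|$ is the even number of sides of the face $F$. The two bigons contribute $4$, and no other term is positive. So all other faces are quadrilateral disks. The edges of $K_2$ inside $D_1$ are therefore parallel chords. Those outside cut the complementary M\"obius band into a ring of quadrilaterals, so they join opposite crossings of $K_1$. By \eqref{count}, there are exactly four crossings.

Name them $y,z,z',y'$ in order along $K_1$, with $y,z$ on $\Omega$, so that the tip of $\varepsilon_1$ is between $v$ and $z$. The tip of $\varepsilon_2$ is then between $v$ and $y$. Follow $K_1$ from $v$ through $y$ to $y'$, then the edge of $K_2$ outside $D_1$ from $y'$ to $z$, and then $\varepsilon_2$ to $v$. This cycle crosses the M\"obius band once, so it is one-sided. It avoids all tips. Apart from $v$, it changes curves only at $y'$, where it bounds the quadrant opposite to $B$, which is outside both disks. So it is forbidden, the final contradiction.
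\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $A_1,A_2$ be complementary rainbow angles at a vertex $v$ of a sound marking. Each meets every mark at $v$, so adding either one gives a marking. It suffices to show that one of these two markings is sound.

Suppose that adding $A_i$ creates an obstruction $C_i$, for $i=1,2$. Then $v$ is a vertex of $C_i$, it is not free, and its shaded angle contains $A_i$. In type (I), exactly two other vertices are rainbows on the shaded side; call them \emph{special} for $C_i$. In type (II), call the free vertex special. In the original marking, $C_i$ is reflecting on its shaded side at every vertex other than $v$ and its special vertices. The unshaded angles of $C_1$ and $C_2$ at $v$ are disjoint.

First suppose that $C_1=C_2$. The shadings are opposite at $v$, so the cycle is one-sided. Let $x_1,x_2$ be the free vertices. If $x_1=x_2$, every vertex other than $v$ and $x_1$ is reflecting on both sides, and the cycle has at most two bends. Otherwise, traverse the cycle from $v$ so that $x_1$ precedes $x_2$. The shaded side of $C_2$ before $x_2$ is the same side as the shaded side of $C_1$ after $x_1$. All vertices other than $v$ are reflecting on this side, so we have an obstruction with $v$ free. Both alternatives contradict soundness.

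Thus $C_1\ne C_2$, and the components of $C_1\cap C_2$ are paths, possibly single vertices. Draw $C_1,C_2$ as tracings $K_1,K_2$, with the same shadings. Along a component not containing $v$, let them run side by side and cross at most once, in the disk of an end vertex. In the disk of $v$ let them touch, shaded towards each other. From there let them run side by side along the component containing $v$, crossing at most once at each end $u\ne v$ of it. If they cross at such an end, call the thin region between them from $v$ to this crossing a \emph{sliver}.

Put a special point on the passage of $K_i$ at each special vertex of $C_i$. We can do this so that:
\begin{itemize}
\item[(i)] every sliver has a special point on its boundary;
\item[(ii)] if the curves cross at a vertex that is special for both, then every passage making a regular turn at that crossing contains a special point.
\end{itemize}
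For (i), consider a sliver ending at $u$, with no special vertex strictly between $v$ and $u$. The curves enter the disk of $u$ through one band, shaded towards each other. They cross and leave through different bands. If $u$ were special for neither cycle, their shaded angles at $u$ would be reflecting, disjoint, and not complementary. A marking does not allow this. So $u$ is special for one of them, and we put that special point on the half of its passage that bounds the sliver.

For (ii), place one of the two special points first, respecting (i); a crossing belongs to at most one sliver. The other half of that passage can make a regular turn with at most one half of the second passage, namely the one on its unshaded side. Put the second special point there.

We now have a diagram. By Lemma \ref{diagram} it has a forbidden cycle $Z$, which is a tracing. Consider a passage of $Z$ with no irregular point. If it follows one curve, it is reflecting on the shaded side. If it changes curves, then by (ii) the vertex is not special for some $C_i$. Its shaded side contains that of $C_i$, so again it is reflecting.

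Hence $Z$ is a bad tracing for the original marking, unless it bounds a disk contained in $N$. Such a disk lies between the two curves along a single component of $C_1\cap C_2$ and has two of their common points on its boundary, so it is a sliver. But a sliver shaded inwards has three irregular points: $v$, its crossing, and the point given by (i). So $Z$ is bad, contradicting Lemma \ref{tracing}.
\end{proof}

\section{Finding extensions and obstructions in polynomial time}\label{sec:algo}

The input is a combinatorial description of the embedding of $G(\Sigma)$ in $\PP$, with the strings given as paths. Although there may be exponentially many cycles, the weightings of Section \ref{sec:main} test them all with one linear program for each vertex.

\begin{lemma}\label{lp}
Suppose that no two strings of $\Sigma$ meet twice, and let $\Sigma^+$ and $T$ be given by the Triangulating Step. Then $\Sigma$ is extendible if and only if $T$ has an $x$-weighting, with respect to $\Sigma^+$, for every vertex $x$ of $T$.
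\end{lemma}
\begin{proof}
If $\Sigma$ is extendible, then it is sound, so $\Sigma^+$ is sound and hence extendible. Lemma \ref{weights} gives the weightings. Conversely, if they exist, then $\Sigma^+$ is sound by Lemma \ref{necessity}, and $\Sigma$ is extendible by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
If two strings meet twice, return a cycle with two bends in their union. Otherwise construct $T$. For each $x$, fix any path between the poles; by Lemma \ref{invariance} it may be used in (W5). Then (W1)--(W5) form a rational linear program of polynomial size, whose feasibility can be decided in polynomial time \cite{Kh}. By Lemma \ref{lp}, this decides extendibility.

Suppose that $\Sigma$ is not extendible. To \emph{cut} an edge is to delete a short open arc from its middle, dividing one string into two. This destroys the cycles through the edge and changes no rainbow of any other cycle. Consider the edges of $G(\Sigma)$ in turn, and cut each one if the set remains non-extendible. Some obstruction survives, and it contains every edge that we declined to cut. So the uncut edges form the required cycle.

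Suppose that $\Sigma$ is extendible, and work in $\Sigma^+$, whose faces are disks. A \emph{move} prolongs an end of an original string through a face to a point of another string. There are polynomially many combinatorially different moves. As long as some move leaves the set in general position and extendible, make one. Each creates a new intersecting pair, so this stops after polynomially many moves, at a graph $G^*$ whose faces are still disks. Next prolong each end of each original string slightly into a face, testing the corners to find one that preserves extendibility.

In any arrangement extending the result, the missing part of the pseudoline of an original string lies in a single face of $G^*$, since otherwise another move would have been available. So the two ends of the string lie in the same face. This face remains a disk when the short prolongations are removed from it. Within each such disk, join the corresponding ends by arcs that pairwise cross at most once and do not otherwise meet. Each closed curve obtained is homotopic to a pseudoline, and so is one-sided. Any two have at most two common points, all crossings. By parity they have exactly one.
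\end{proof}

\section{Concluding remarks}\label{sec:end}

We first confirm that Theorem \ref{main} contains the Euclidean characterization, in which pseudolines are unbounded curves that pairwise cross once.

\begin{corollary}[Arroyo, Bensmail and Richter \cite{ABR}]
A set $\Sigma$ of strings in general position in $\mathbb{R}^2$ extends to a Euclidean arrangement of pseudolines if and only if every cycle of $G(\Sigma)$ has at least three rainbows on its inner side.
\end{corollary}
\begin{proof}
Given a Euclidean extension, cut it off along a large disk that contains $\Sigma$ and all crossings and meets each pseudoline in one arc. The ends of each arc are opposite in the cyclic order. Joining them through a M\"obius band gives an arrangement in $\PP$, so Theorem \ref{main}(a) applies.

Conversely, surround a disk containing $\Sigma$ by a triangle of three new strings, and regard the plane as part of $\PP$. Theorem \ref{main} extends the enlarged set. The triangle bounds a face of the arrangement of its own three pseudolines, so these avoid the disk. Take one of them, $\ell$, and push it slightly off all crossings of the pseudolines of $\Sigma$. The latter now form a Euclidean arrangement in $\PP\setminus\ell$. A homeomorphism from $\PP\setminus\ell$ to $\mathbb{R}^2$ fixing the disk completes the proof.
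\end{proof}

Lifting to the sphere, Theorem \ref{main} also determines when strings given in disjoint antipodal pairs extend to centrally symmetric closed curves that pairwise cross twice. It does not settle the conjecture of \cite{ARS}, where no symmetry is assumed.

\begin{question}
Is there an analogue of Lemma \ref{key} for the pseudospherical drawings of \cite{ARS}?
\end{question}

Our algorithm relies on general linear programming, and we claim no improvement on the running time of \cite{ABR} for Euclidean inputs.

\begin{question}
Can extendibility in $\PP$ be decided in time nearly linear in the size of $G(\Sigma)$?
\end{question}

\end{document}
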